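\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Borel summability for difference equations]{The Borel summability of the WKB solutions of\\ difference Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the WKB solutions of $\psi(x+\e)+\psi(x-\e)=2T(x)\psi(x)$ are Borel summable in almost every direction. Here $T$ is a polynomial in $x$ or a Laurent polynomial in $e^x$, with simple turning points. The result holds at every point other than a turning point and for every normalisation path, so it includes the Voros symbols. The Borel transform extends to a plane cut radially from a discrete set of sums of singulants, and its second primitive is exponentially bounded up to the cuts, away from finitely many directions. No assumption is made on the Stokes curves, of which there are infinitely many types.
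\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T$ be a non-constant polynomial in $x$, or a non-constant Laurent polynomial in $e^x$, and consider the equation
\begin{equation}\label{eq}
\psi(x+\e)+\psi(x-\e)=2T(x)\psi(x).
\end{equation}
The zeros of $T^2-1$ are the turning points, and $S$ denotes the set of them. We assume that they are simple and, in the second case, that $T$ does not tend to $\pm1$ as $\Re x\to\pm\infty$. For $x_0\notin S$ and a branch $p$ of $\operatorname{arccosh}T$, there is a unique formal solution
\begin{equation}\label{wkb}
\psi(x)=\exp\Big(\frac1\e\int_{x_0}^xp\,dx\Big)\sum_{n=0}^\infty u_n(x)\e^n,\qquad \psi(x_0)=1,
\end{equation}
and $u_0$ is a multiple of $(\sinh p)^{-1/2}$ \cite{DM}. The choice $T=x$ gives the recurrence relation of the Bessel functions. Other choices give Baxter's equation for the Toda chain, Harper's equation and the quantum mirror curve of local $\mathbb P^1\times\mathbb P^1$. Solutions with the asymptotic behaviour \eqref{wkb}, and their Airy-type forms, were constructed in \cite{WW,FS,FK}. For Gevrey asymptotics of difference equations with a small step, see \cite{FrS}.

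An asymptotic expansion does not determine exponentially small terms. To control them one needs the Borel sum of the series, and here recurrence relations present a difficulty that is visible in the work of Nemes \cite{N1} on the incomplete gamma function. He showed that for small $\lambda$ the remainder in the expansion of $\Gamma(-a,\lambda a)$ involves all the singulants $\lambda+\log\lambda+1+(2k+1)\pi i$, $k\in\Z$. Now $z^{a+1}e^z\Gamma(-a,z)$ satisfies $y(x-\e)+xy(x)=1$ with $\e=1/z$ and $x=a/z$. Up to sign, $a$ times these singulants are the values of $\e^{-1}\int_{-1}^x\log(-t)\,dt$ on the branches of the logarithm. In the same way, all the branches $\pm p+2\pi in$ take part in \eqref{eq}. Each difference of two branches has its own Stokes curves, and new curves are created where these cross. Infinitely many appear already for the Bessel recurrence \cite{IT,MHL}.

For second-order differential equations, Borel summability is proved by integrating along a single family of trajectories \cite{DLS,N2,Nik}. For higher order it is proved in \cite{N3} under additional conditions on the equation and the domain. For difference equations, the results known to us rely on explicit solutions. They concern first-order equations solved by the quantum dilogarithm \cite{GK,GHN,AHT} and equations with integral representations \cite{IT}. Grassi, Hao and Neitzke \cite{GHN} proposed a general picture in terms of exponential networks \cite{ESW}. The summability of \eqref{wkb} is conjectured in \cite{Bal}, and it is an assumption behind the work on quantum periods and connection formulas in \cite{KP,DL1,DL2,GM}. The purpose of this paper is to prove it.

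Let $\mathscr P$ be a polygonal path in $\C\setminus S$ from $x_0$ to a point $x_1$, and continue \eqref{wkb} along it. For $k\in\Z$, define $U_{k,n}$ and $B_k$ by
\[
\exp\Big(-\frac1\e\int_{\mathscr P}p\,dx\Big)\psi(x_1+k\e)=\sum_{n=0}^\infty U_{k,n}\e^n,\qquad
B_k(\zeta)=\sum_{n=0}^\infty U_{k,n}\frac{\zeta^{n+1}}{(n+1)!}.
\]
The usual Borel transform is $B_k''$. By a \emph{singulant} we mean the integral of a difference of two branches of $\operatorname{arccosh}T$ between two points of $S\cup\{x_0,x_1\}$. A direction $\theta$ is \emph{exceptional} if $\Re(e^{i\theta}T'(s))=0$ for some $s\in S$. There are only finitely many exceptional directions.

\begin{theorem}\label{thm1}
There are a constant $K$ and a set $\Omega\subset\C\setminus\{0\}$ of finite sums of singulants, with at most $e^{K(R+1)}$ points in each disc $|\zeta|\le R$, such that the following holds for all $k$. The series $B_k$ converges near the origin. It continues analytically to the plane cut along the half-lines $\omega[1,\infty)$, $\omega\in\Omega$, and along the exceptional rays. In each closed sector containing no exceptional ray, there are constants $K'$ and $C'$ such that
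\[
|B_k(\zeta)|\le K'e^{C'|\zeta|}
\]
at all points off the cuts.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\theta$ be neither exceptional nor the argument of a point of $\Omega$. Then the integrals
\begin{equation}\label{sum}
\Psi_k(\e)=\frac1{\e^2}\int_0^{\infty e^{i\theta}}e^{-\zeta/\e}B_k(\zeta)\,d\zeta
\end{equation}
converge when $\Re(e^{i\theta}/\e)$ is large. They satisfy $\Psi_{k+1}+\Psi_{k-1}=2T(x_1+k\e)\Psi_k$, and $\Psi_k\sim\sum_nU_{k,n}\e^n$ as $\e\to0$ in closed subsectors of $|\arg\e-\theta|<\frac\pi2$. For almost every $\theta$, the function $B_k''$ itself has at most exponential growth on the ray $\arg\zeta=\theta$, and
\[
\Psi_k(\e)=U_{k,0}+\int_0^{\infty e^{i\theta}}e^{-\zeta/\e}B_k''(\zeta)\,d\zeta .
\]
\end{theorem}

Suppose that $\mathscr P$ is closed, or closed modulo $2\pi i$ in the periodic case, and that $e^p$ returns to its initial value. Then $\sum U_{0,n}\e^n$ is the Voros symbol, or exponentiated quantum period, with its classical factor removed. Thus these series are Borel summable too. The path $\mathscr P$ may cross any number of Stokes curves, and the arguments of the points of $\Omega$ are allowed to be dense.

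The theorems have two limitations. They concern the principal sheet of the Borel transform, and they do not decide which points of $\Omega$ are actual singularities. Also, they do not cover recurrences whose characteristic roots vanish or become infinite at a finite point, such as the one for $\Gamma(-a,z)$.

The proof turns \eqref{eq} into a flat connection of infinite rank, by a suspension similar to that in \cite{KuP}. We then find a gauge in which each off-diagonal entry of the connection vanishes along its own trajectories. The trees of trajectories that result are those of spectral and exponential networks \cite{GMN,ESW}. The idea of generating such trees from a flatness equation with thickened walls comes from Fukaya \cite{Fuk} and from Chan, Leung and Ma \cite{CLM}. The main new ingredient is a norm in which this construction converges uniformly in the thickness of the walls, however they intersect.

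The norm is introduced in Section \ref{s2} and the connection in Section \ref{s3}. Section \ref{s4} contains the bounds for integrals along trajectories, and Section \ref{s5} the construction of the gauge. In Section \ref{s6} we compare neighbouring directions. The theorems are proved in Section \ref{s7}.

\section{Sheets, trajectories and norms}\label{s2}

We fix a non-exceptional direction $\theta_0$ and consider only directions $\theta,\theta'$ in a small interval about it. Put
\[
\lambda=e^{i\theta}/\e,\qquad \Pi_\theta=\{\e:\Re\lambda>C\},
\]
where $C$ is large. We take $\e\in\Pi_\theta$, and we use a further small parameter $\eta<|\e|$. The letter $K$ denotes constants that may change from line to line. They may depend on $T$, $\mathscr P$, $k$, $\theta_0$ and the radius $r$ chosen below. They do not depend on $\theta$, $\theta'$, $\e$, $C$, $\eta$, or on the length $L$ and the weight $N$ introduced later. The symbol $o(1)$ denotes a quantity that tends to zero as $C\to\infty$, with the same uniformity.

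\subsection{Types and trajectories}
The solutions $p_b(x)$ of $\cosh p=T(x)$ over a point $x\notin S$ are called \emph{sheets}. A \emph{type} is an ordered pair $\gamma=(b,c)$ of sheets, taken modulo a simultaneous shift by $2\pi i$. It is \emph{diagonal} if $b=c$. We put $\varphi_\gamma=p_c-p_b$. Types compose by the rule $(b,c)(c,c')=(b,c')$, and $\varphi_\gamma$ is additive under composition. By our hypotheses, $p'$ is bounded outside any uniform neighbourhood of $S$, and
\begin{equation}\label{low}
|\varphi_\gamma(x)|\ge K^{-1}\min(1,\dist(x,S))^{1/2}
\end{equation}
for all non-diagonal $\gamma$. Near $s\in S$ we have $\varphi_\gamma=\varphi_\gamma(s)+O(|x-s|^{1/2})$, with $\varphi_\gamma(s)\in2\pi i\Z$.

We work with matrices $a=(a_{bc})$ of differential forms that are invariant under the shift, so that their entries are indexed by types. The operator
\[
(Da)_\gamma=da_\gamma+\e^{-1}\varphi_\gamma\,dx\wedge a_\gamma
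\]
satisfies $D^2=0$ and the Leibniz rule. For non-diagonal $\gamma$, define local real coordinates by $dt+i\,dy=e^{-i\theta}\varphi_\gamma dx$. Then $D=d+\lambda(dt+i\,dy)\wedge$. The \emph{trajectories} of type $\gamma$ are the curves on which $y$ is constant, and $t$ is the time along them.

\subsection{Cells}
Choose a square grid, invariant under $x\mapsto x+2\pi i$ in the periodic case, and a number $d_0>0$ small compared with its mesh. We require that each square contains at most one point of $S\cup\{x_0,x_1\}$, that these points are further than $3d_0$ from the grid lines, and that $\dist(\mathscr P,S)>3d_0$. A \emph{cell} is a square enlarged by $d_0$ on each side. If it contains a turning point, we replace it by its double cover branched there. On each cell, $p$ and a primitive $P$ of $p$ are single-valued.

Fix a small radius $r<d_0/4$ such that $|\Re p|\le1$ within distance $4r$ of $S$. A further smallness condition on $r$ is imposed in Lemma \ref{volterra}. All forms are defined on
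\[
X=\{x:\dist(x,S)>\eta/2\}.
\]
The discs $|x-s|<2\eta$, $s\in S$, are called \emph{cores}.

\subsection{Norms}
For a cell $Q$, let $\mathcal Y_Q$ consist of the non-constant functions $\Im(\beta_1P+\beta_2x+\beta_3)$ with $\beta_j\in\C$, together with $|x-s|$ if $Q$ contains a turning point $s$. For a scalar Borel $1$-form $a$, let
\[
\|a\|_Q=\inf\sum_j\int_\R\nu_j(y)\,dy .
\]
The infimum is over all countable decompositions $a=\sum_jh_j\,dy_j$ on $Q\cap X$, with $y_j\in\mathcal Y_Q$ and $|h_j|\le\nu_j\circ y_j$. This seminorm is countably subadditive, so it gives a Banach space. For a function, $\|\cdot\|_Q$ denotes the supremum norm, and for a $2$-form it denotes the $L^1$ norm.

\begin{lemma}\label{flux}
For scalar $1$-forms $a,a'$, for $y\in\mathcal Y_Q$ and for $y_0\in\R$,
\[
\int_{Q\cap\{y=y_0\}}|a|\le K\|a\|_Q,\qquad \int_Q|a\wedge a'|\le K\|a\|_Q\|a'\|_Q .
\]
\end{lemma}

\begin{proof}
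On each cell, $P$ is holomorphic in $x$ or in $\sqrt{x-s}$. If $T$ is a polynomial and $x$ is large, then $P$ is a combination of $x\log x$, $\log x$, $x$ and a function holomorphic in $1/x$. In the periodic case we translate $Q$ into a fixed horizontal strip. There, for large $\pm\Re x$, the function $P$ is a polynomial plus a function holomorphic in $e^{\mp x}$.

Hence the sets $Q\cap\{y=y_0,\ y'=y_0'\}$, with $y,y'\in\mathcal Y_Q$, belong to a single family definable in $\R_{\mathrm{an},\exp}$. This structure is o-minimal \cite{vdDM}, so the number of connected components in such a family is bounded. In particular, each of these sets has at most $K$ isolated points. The area formula now gives
\[
\int_{\{y=y_0\}}\nu'(y')\,|dy'|\le K\int\nu',\qquad \int_Q\nu(y)\nu'(y')\,|dy\wedge dy'|\le K\int\nu\int\nu' ,
\]
and the lemma follows on summation.
\end{proof}

For a matrix of forms we put $\|a\|=\sup_Q\sum_\gamma\|a_\gamma\|_Q$. By Lemma \ref{flux},
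\begin{equation}\label{prod}
\|a\wedge a'\|\le K\|a\|\,\|a'\|
\end{equation}
in all degrees. We call $a$ \emph{regular} if it is smooth and all derivatives of its coefficients, multiplied by arbitrary powers of $\varphi_\gamma$, have finite norm as functions. No uniformity in $\e$ or $\eta$ is required here.

\section{Approximate solutions}\label{s3}

\subsection{The connection}
Let $\mathcal S_x$ be the space of smooth functions $Y$ on $\R$ such that
\begin{equation}\label{rec}
Y(\sigma+1)+Y(\sigma-1)=2T(x+\e\sigma)Y(\sigma).
\end{equation}
The operator $\nabla=d-\e^{-1}dx\,\partial_\sigma$ is a flat connection on this family of spaces. The bracket
\[
[Y,Z](\sigma)=Y(\sigma)Z(\sigma+1)-Y(\sigma+1)Z(\sigma)
\]
is $1$-periodic. If $[F_+,F_-]$ has no zeros, then every $Y\in\mathcal S_x$ equals
\begin{equation}\label{cramer}
\big([Y,F_-]F_+-[Y,F_+]F_-\big)/[F_+,F_-] .
\end{equation}

Approximate solutions give elements of $\mathcal S_x$ as follows. Let $\phi(z)$ be holomorphic near $z=x$, and let $\mathcal R\phi(z)=\phi(z+\e)+\phi(z-\e)-2T(z)\phi(z)$ be its residual. For real $\alpha$, let $Y^\alpha$ be the solution of \eqref{rec} on $\alpha+\Z$ that equals $\phi(x+\e\sigma)$ at $\sigma=\alpha$ and $\sigma=\alpha+1$. Take a smooth $\kappa$, supported in $[-1,1]$, with $\sum_{m\in\Z}\kappa(\alpha+m)=1$. For a real number $\alpha_0$, set
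\[
\mathcal J\phi(\sigma)=\sum_{\alpha\in\sigma+\Z}\kappa(\alpha-\alpha_0)Y^\alpha(\sigma).
\]
Let $\alpha\in[\alpha_0,\alpha_0+1]$. On $\alpha+\Z$ we have $\mathcal J\phi=Y^{\alpha-1}+\kappa(\alpha-\alpha_0)(Y^\alpha-Y^{\alpha-1})$. The difference $Y^\alpha-Y^{\alpha-1}$ vanishes at $\alpha$ and equals $\mathcal R\phi(x+\e\alpha)$ at $\alpha+1$. If $\phi$ and $\alpha_0$ depend smoothly on the parameter $x$, it follows that
\begin{equation}\label{err}
[\nabla\mathcal J\phi-\mathcal Jd_x\phi,Z](\alpha)=\kappa'(\alpha-\alpha_0)\,(\e^{-1}dx+d\alpha_0)\,\mathcal R\phi(x+\e\alpha)\,Z(\alpha).
\end{equation}

\subsection{Away from the turning points}
For each sheet $b$, put
\begin{equation}\label{lg}
\phi_b(x;z)=(\sinh p_b(z))^{-1/2}\exp\Big(\frac1\e\int_x^zp_b\Big).
\end{equation}
The sign of the root is continued along paths and affects none of the estimates. Taylor expansion gives $\mathcal R\phi_b=O(\e^2)\,e^{|\Re p_b|}\phi_b$, uniformly for $\dist(x,S)\ge r$. For this sheet we take $\alpha_0$ to be a smooth function of $\Re p_b(x)$, equal to $2$ on $(-\infty,-2]$, to $0$ on $[-1,1]$ and to $-2$ on $[2,\infty)$.

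\subsection{Near a turning point}
Near $s\in S$, write $p_b=\pi im+\tilde p_b$, where $\tilde p_b=\pm\tilde p$ vanishes at $s$. Define the local coordinate $\xi$ by $\frac23\xi^{3/2}=\int_s^x\tilde p$. The functions
\[
w=(\xi')^{-1/2}\Ai(e^{2\pi ij/3}\e^{-2/3}\xi),\qquad j=0,1,2,
\]
solve an equation $\e^2w''=(\tilde p^2+\e^2q)w$ with $q$ holomorphic. Therefore $w(x+\e\sigma)$ is a combination of $w(x)$ and $\e w'(x)$ with coefficients holomorphic in $(x,\sigma,\e)$. At $\e=0$ these coefficients are $\cosh\tilde p\sigma$ and $\tilde p^{-1}\sinh\tilde p\sigma$.

Consider the function
\begin{equation}\label{airy}
\text{const}\cdot\e^{-1/6}\exp\Big(\frac{\pi im(z-x)}\e-\frac1\e\int_s^x\tilde p_b\Big)\Big(\frac{\tilde p(z)}{\sinh\tilde p(z)}\Big)^{1/2}w(z).
\end{equation}
Its residual is the product of the first three factors and $R_1w+R_2\,\e w'$, where $R_1,R_2$ are holomorphic in $(z,\e)$. For $z\ne s$ we may substitute for $w$ either of its two formal Liouville--Green expansions. Both give multiples of \eqref{lg} to leading order, hence a relative residual $O(\e^2)$. It follows that $R_1,R_2=O(\e^2)$.

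The three Stokes curves $\int_s^x\tilde p\in e^{i\theta}\R$ divide the disc $|x-s|\le3r$ into three sectors. In each sector, the sheet $b$ is recessive on one of the two bounding curves when $\arg\e=\theta$. We choose $j$ so that $w$ is recessive on that curve, and choose the constant so that \eqref{airy} has the leading term \eqref{lg}.

We need the following bounds \cite[\S\S9.2, 9.7]{NIST}. If $|v|\ge1$, $|\arg v|\le\pi$ and $\mu=\frac23v^{3/2}$, then both $2\sqrt\pi v^{1/4}e^\mu\Ai(v)$ and $-2\sqrt\pi v^{-1/4}e^\mu\Ai'(v)$ equal $1+O(1/\mu)$, with an additional term $O(e^{2\mu})$ when $|\arg\mu|>\pi$. In our case $\mu=-\e^{-1}\int_s^x\tilde p_b$ and $|\arg(\mu/\lambda)|\le\pi$. Thus $|\arg v|<\pi$, and $\Re\mu\le-|\mu/\lambda|\,\Re\lambda$ whenever $|\arg\mu|>\pi$. For $|v|\le1$ we have $|\e|^{-1/6}\le K|x-s|^{-1/4}$. Consequently, at $z=x+\e\sigma$ with bounded complex $\sigma$,
\begin{itemize}
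\item the function \eqref{airy} is $O(|x-s|^{-1/4})$ in the closed sector;
\item it differs from \eqref{lg} by $o(1)$ if $r\le|x-s|\le3r$.
\end{itemize}

Each Stokes curve is a trajectory of some type $(b,c)$ with $\varphi_{bc}(s)=0$. Write $\int_s^x\varphi_{bc}=e^{i\theta}(t+iy)$ near it. On crossing the curve, $\phi_b$ is unchanged and $\phi_c$ acquires the term $\beta e^{-\lambda(t+iy)}\phi_b$, where $\beta$ is a constant of modulus one. We switch this term on gradually, with a factor $\vartheta_1(y/\eta^2)$, where $\vartheta_1$ increases smoothly from $0$ to $1$ on $[-1,1]$. The strip $|y|\le\eta^2$, $t>0$, is called a \emph{wall}. Since $|\lambda y|\le1$ there, the two estimates above remain true.

Finally, we pass from \eqref{airy} to \eqref{lg} by a partition of unity in $x$ on the annulus $2r\le|x-s|\le3r$. This defines $\phi_b(x;z)$ for all $x\in X$. Put $F_b=\mathcal J\phi_b$. Shifting the sheet $b$ by $2\pi i$ multiplies $F_b$ by $e^{2\pi i\sigma}$.

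Let $A^w$ be the matrix whose only non-zero entries are the forms
\[
\beta e^{-\lambda(t+iy)}\,d\vartheta_1(y/\eta^2)
\]
of type $(b,c)$ on the walls, multiplied by a fixed cut-off function equal to $1$ for $|x-s|\le r$ and to $0$ for $|x-s|\ge2r$.

\begin{proposition}\label{frame}
For large $C$, the $F_b$ form a Fourier basis of $\mathcal S_x$ and are holomorphic in $\e$. They satisfy
\[
\nabla F_c=-\e^{-1}p_cF_c\,dx+\sum_bF_bA_{bc},
\]
where $A=A^w+A^s$ is regular, $DA+A\wedge A=0$, and
\[
\|A^w\|\le K,\qquad\|DA^w\|=o(1),\qquad\|A^s\|=o(1).
\]
If $F'$ is the basis for the direction $\theta'$ and $\e\in\Pi_\theta\cap\Pi_{\theta'}$, then the transition matrix $F^{-1}F'$ has norm at most $K$. It is the identity where $\dist(x,S)\ge3r$.
\end{proposition}

\begin{proof}
On a given cell, let $F_\pm$ correspond to $\pm p$, where the branch $p$ has bounded imaginary part. By \eqref{cramer}, the entries of $A$ are Fourier coefficients of quotients of brackets. Apart from the factors $\kappa$, all the error terms below are holomorphic in $\sigma$, so they may be differentiated. Two derivatives give a bound $(1+n^2)^{-1}$ for the $n$th Fourier coefficient.

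Suppose first that $\dist(x,S)\ge3r$. If $|\Re p|\le2$, then $F_\pm(\sigma)=\phi_\pm(x;x+\e\sigma)+O(\e^2)$ for bounded $\sigma$, and \eqref{err} is $O(\e)$. If $\Re p\ge2$, our choice of $\alpha_0$ means that \eqref{rec} is run in the stable direction. Hence $F_+=\phi_+(1+O(\e^2))$ on $[-1,3]$ and $F_-=\phi_-(1+O(\e^2))$ on $[-2,2]$. In \eqref{err} we have $\alpha\in[-2,-1]$ for $\phi_+$ and $\alpha\in[2,3]$ for $\phi_-$. On these intervals
\[
F_\mp\,\mathcal R\phi_\pm=O(\e^2),\qquad F_\pm\,\mathcal R\phi_\pm=\phi_\pm\,\mathcal R\phi_\pm=O(\e^2)e^{\pm2\alpha p}.
\]
The last factor is at most $e^{-2\Re p}$, up to a constant, and it absorbs any powers of $p$. In both cases, evaluation on $[0,1]$ shows that $[F_+,F_-]$ is a non-zero constant plus $O(\e)$. Thus $A$ has norm $O(\e)$ in this region.

Where $|x-s|\le2r$, the bracket $[F_+,F_-]$ is again a non-zero constant plus $O(\e)$, because the Wronskian of two Airy functions is constant. The form \eqref{err} is $O(\e|x-s|^{-1/2})|dx|$. This has norm $O(\e)$, since $|x-s|^{-1/2}$ is bounded by each of the integrable functions $|\Re(x-s)|^{-1/2}$ and $|\Im(x-s)|^{-1/2}$. The term $\mathcal Jd_x\phi_c$ contributes $-\e^{-1}p_cF_c\,dx$ and the wall forms, whose norm is at most $K$.

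For $r\le|x-s|\le3r$, the wall forms carry a factor $O(e^{-C/K})$, and the partition of unity contributes $o(1)|dx|$. The wall forms are $D$-closed, so only the cut-off contributes to $DA^w$. This proves the three bounds. Regularity follows by further differentiation, and $DA+A\wedge A=0$ expresses the flatness of $\nabla$.

Where $|x-s|\le2r$, the matrix $F^{-1}F'$ differs from the identity only by an entry $O(e^{-\lambda(t+iy)})$, supported in and between corresponding walls. This entry is bounded when $\e\in\Pi_\theta\cap\Pi_{\theta'}$. On the annulus, both bases are within $o(1)$ of the one given by \eqref{lg}.
\end{proof}

Let $\chi$ be a smooth function of $\dist(x,S)/\eta$, equal to $0$ for $\dist(x,S)\le2\eta/3$ and to $1$ for $\dist(x,S)\ge\eta$. Then $\|d\chi\|\le K$. We put $W=\chi A^w$, so that $\|W\|+\|DW\|\le K$ and $W\wedge W=0$.

\section{Bounds for integrals along trajectories}\label{s4}

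On the cell of a turning point $s$, at most three trajectories of each non-diagonal type issue from $s$. Across each of them, at the point with $|x-s|=\eta/4$, we place a \emph{gate}. This is the segment on which $t$ is constant and $|y|\le\eta^2$, with $y=0$ on the trajectory. It lies outside $X$. A trajectory that crosses a gate receives the factor $\vartheta_2(y/\eta^2)$. Here $\vartheta_2$ is smooth, takes values in $[0,1]$, vanishes near $0$ and equals $1$ outside $[-\frac12,\frac12]$.

Let $x_{-\tau}$ be the point reached by following the trajectory backwards from $x$ for time $\tau$. Let $\varpi(x,\tau)$ be the product of the factors met on the way. This product vanishes before the trajectory can reach $S$. For a function $h$ of non-diagonal type, extended by zero outside $X$, put
\[
Gh(x)=\int_0^\infty e^{-\lambda\tau}\varpi(x,\tau)\,h(x_{-\tau})\,d\tau .
\]
On $1$-forms $a=a_t\,dt+a_y\,dy$ and on $2$-forms, define
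\begin{gather*}
Ha=Ga_t,\qquad H(h\,dt\wedge dy)=(Gh)\,dy,\\
Ea=-\Big(\int_0^\infty e^{-\lambda\tau}\,\partial_y\varpi(x,\tau)\,a_t(x_{-\tau})\,d\tau\Big)dy .
\end{gather*}
On diagonal types we set $H=E=0$.

Suppose that $a$ is a regular $1$-form supported in $\operatorname{supp}\chi$. On $X$ we have $(\partial_t+\lambda)Ga_t=a_t$ and $G(\partial_t+\lambda)a_y=a_y$. Also $Da=\big((\partial_t+\lambda)a_y-(\partial_y+i\lambda)a_t\big)dt\wedge dy$. Hence
\begin{equation}\label{homotopy}
a-DHa=HDa+Ea\qquad\text{on non-diagonal types.}
\end{equation}

A \emph{weight} is a bounded family of Borel functions $N_\gamma(x)\ge0$ with the following properties. It vanishes on diagonal types and in the cores. It is subadditive under composition of types. Along trajectories it increases at most at the rate $\Re\lambda-C$. We write $\|a\|_N=\|e^Na\|$. Then \eqref{prod} holds for $\|\cdot\|_N$. On a wall $N\le(\Re\lambda-C)t$ for the type of that wall, and so
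\begin{equation}\label{wallN}
\|W\|_N\le K,\qquad\|DA^w\|_N=o(1).
\end{equation}

\begin{lemma}\label{Hbound}
For large $C$, we have $\|Ha\|_N\le K\|a\|_N$ and $\|Ea\|_N\le K\|a\|$. The part of $H$ with $\tau$ greater than a fixed positive number has norm $o(1)$. The statements about $H$ remain true for any Borel factor $\varpi$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
Follow a trajectory backwards from $x\in Q$ and cut it into arcs. The first arc ends on leaving $Q$. Each later arc starts in some square and ends on leaving the corresponding cell, so by \eqref{low} it lasts at least $1/K$.

An \emph{itinerary} $I$ of length $j$ is a sequence of $j+1$ successively overlapping cells, starting with $Q$, together with the identifications of sheets on the overlaps. There are at most $K^j$ of them. If $Q_I$ is the last cell, then $I$ continues $\gamma$ to a type $\gamma_I$ on $Q_I$, and continues $y$ to a function $y_I\in\mathcal Y_{Q_I}$. The map $\gamma\mapsto\gamma_I$ is a bijection. By the last property of a weight,
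\[
e^{N_\gamma(x)}|Gh_\gamma(x)|\le\sum_Ie^{-C\max(j-1,0)/K}\int_{Q_I\cap\{y_I=y(x)\}}e^{N_{\gamma_I}}|h_{\gamma_I}|\,|dt| .
\]
If $h=a_t$, each integral is at most $K\|e^Na_{\gamma_I}\|_{Q_I}$, by Lemma \ref{flux}. If $a=h\,dt\wedge dy$, each integral is a function of $y(x)$ whose integral with respect to $y$ is at most $\|e^Na_{\gamma_I}\|_{Q_I}$. Summing over $\gamma$ and $I$ gives the bound for $H$, because the sum over $I$ converges for large $C$. For $\tau>\tau_1$, we use $e^{-C\tau}\le e^{-C\tau_1/2}e^{-C\tau/2}$.

The form $Ea$ is a sum over the gates crossed. The term of a gate crossed at time $\tau$ is $e^{-\lambda\tau}d\vartheta_2(y/\eta^2)$, multiplied by a factor of modulus at most one and by the value of $Ha$ just before the gate. The bound for $Ha$ holds at the gates as well. Since $\vartheta_2$ has bounded variation and $N=0$ at the gates, the same sum over itineraries bounds $\|Ea\|_N$.
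\end{proof}

The operator $H$ preserves the regularity of forms supported in $\operatorname{supp}\chi$. Indeed, $\partial_t$ and $\partial_y$ commute with the flow. Along an itinerary of length $j$, the derivatives of $\varpi$ and the ratio of the values of $|\varphi_\gamma|$ at its two ends grow at most polynomially in $j$, for fixed $\eta$.

The form $W$ is not small. The next lemma shows that it can act only a bounded number of times in quick succession. Let $W'$ be the corresponding form for the direction $\theta'$, which may equal $\theta$, and suppose that $\|W'\|_N\le K$.

\begin{lemma}\label{volterra}
Let $r$ and the interval of directions be small enough. Consider operators of the form $a\mapsto\beta\,W\wedge Ha$ or $a\mapsto\beta\,Ha\wedge W'$, where $\beta$ is a scalar function with $|\beta|\le1$. Any product of seven such operators has norm $o(1)$ with respect to $\|\cdot\|_N$. Here $H$ may be defined with any factor $\varpi$ as in Lemma \ref{Hbound}.
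\end{lemma}

\begin{proof}
By \eqref{low}, we can choose $\tau_1$ so that a trajectory starting within $2r$ of $s$ stays within $4r$ of $s$ for time $\tau_1$. By Lemma \ref{Hbound}, it suffices to show that the product vanishes when every $H$ is restricted to $\tau\le\tau_1$. The product is then an integral over broken trajectories near a single turning point $s$, with seven break points on the walls. At each break point, the type is composed with a wall type on the left or on the right. Wall types have $\varphi(s)=0$, so the number $\varphi_\gamma(s)$ is the same on all the legs.

Suppose that this number is zero. The composite of a non-diagonal type and a wall type is then either undefined or diagonal, and the next $H$ annihilates it.

Otherwise, the direction of every leg is within $O(r^{1/2})$ of the same one of the vectors $\pm ie^{i\theta}$. The Stokes curves leave $s$ in the directions where $T(s)T'(s)(x-s)^3\in e^{2i\theta}\R_+$. Since $\theta_0$ is not exceptional, none of these is parallel to $ie^{i\theta_0}$. So we can enclose the walls of $W$ and $W'$ in three narrow sectors with vertex $s$, such that all the legs cross the lines bounding a given sector in the same sense. Each sector is the intersection of two half-planes, one of which the broken trajectory can only enter and the other only leave. It therefore spends a single interval of time in each sector.

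Within a sector, left multiplication by the wall type $(b,c)$ requires the first index to be $c$ and changes it to $b$. Neither the legs nor right multiplications alter the first index. So at most one left multiplication takes place in each sector, and similarly at most one right multiplication. This allows at most six break points.
\end{proof}

\section{Construction of the gauge}\label{s5}

Let $\mathcal E$ be the completion of the regular $1$-forms supported in $\operatorname{supp}\chi$, under the norm $\|a\|_{\mathcal E}=\|a\|+\|Da\|$. For $a\in\mathcal E$, put
\[
u=-Ha,\qquad V=a+Du .
\]
Then $DV=Da$. By \eqref{homotopy} and Lemma \ref{Hbound},
\begin{equation}\label{uV}
\|u\|+\|Du\|+\|V\|+\|DV\|\le K\|a\|_{\mathcal E}.
\end{equation}
The Leibniz rule and \eqref{homotopy} extend to the completion by continuity. By Lemma \ref{flux}, identities between $1$-forms may still be integrated along trajectories and along $\mathscr P$.

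\begin{proposition}\label{gauge}
For large $C$, there is an $a\in\mathcal E$ with $\|a\|_{\mathcal E}=o(1)$ such that $g=1+u$ and $M=W+V$ satisfy
\begin{equation}\label{gM}
Dg+Ag=gM,\qquad DM+M\wedge M=0\qquad\text{where }\dist(x,S)>\eta .
\end{equation}
Moreover, $\|V\|_N=o(1)$ for every weight $N$.
\end{proposition}

\begin{proof}
We solve
\begin{equation}\label{fix}
a=\chi A^s+\mathcal La+\chi(A^su-uV),\qquad\text{where }\mathcal La=Wu-\chi uW .
\end{equation}
By Lemma \ref{volterra}, $\|\mathcal L^7a\|=o(1)\|a\|$. By the Leibniz rule and \eqref{homotopy},
\[
D\mathcal La=\mathcal L_1Da+\mathcal L_2a,\qquad\mathcal L_1h=-W\wedge Hh-\chi Hh\wedge W,\qquad\|\mathcal L_2a\|\le K\|a\| .
\]
Lemma \ref{volterra} also applies to $\mathcal L_1^7$. Since
\[
D\mathcal L^{14}a=\mathcal L_1^{14}Da+\sum_{j=0}^{13}\mathcal L_1^j\mathcal L_2\mathcal L^{13-j}a,
\]
the operator $\mathcal L^{14}$ has norm $o(1)$ on $\mathcal E$. Hence $(1-\mathcal L)^{-1}$ has norm at most $K$.

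Next, $DA^s=-A\wedge A-DA^w$ and $A^w\wedge A^w=0$, so Proposition \ref{frame} gives $\|\chi A^s\|_{\mathcal E}=o(1)$. By \eqref{prod} and \eqref{uV}, the last term of \eqref{fix} is the sum of a linear map of norm $o(1)$ and a bounded quadratic map. The contraction principle now gives a solution of norm $o(1)$.

Where $\chi=1$, equation \eqref{fix} is the first identity in \eqref{gM}. Applying $D$ to that identity and using $DA+A\wedge A=0$, we get $g(DM+M\wedge M)=0$. The matrix $g$ is invertible, so the second identity follows.

It remains to prove the weighted bound. On non-diagonal types $V=HDV+Ea$. Where $\dist(x,S)\le\eta$, we have $N=0$ and $DV$ has norm $o(1)$. Elsewhere, \eqref{gM} gives
\[
DV=-DA^w-V\wedge V-W\wedge V-V\wedge W .
\]
The diagonal part of $V$ has weight zero and norm $o(1)$. By \eqref{wallN} and Lemma \ref{Hbound}, the non-diagonal part $V^*$ therefore satisfies
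\[
V^*=V_0-H\big(1_{\{\dist(x,S)>\eta\}}(W\wedge V^*+V^*\wedge W)\big),\qquad\|V_0\|_N\le o(1)+K\|V\|_N^2 .
\]
Iterating this relation eight times and using Lemma \ref{volterra}, we obtain $\|V\|_N\le o(1)+K\|V\|_N^2$. The same inequality holds for the weights $\beta N$, $0\le\beta\le1$. The norm $\|V\|_{\beta N}$ is continuous in $\beta$, because $N$ is bounded, and it is $o(1)$ at $\beta=0$. It therefore remains $o(1)$ up to $\beta=1$.
\end{proof}

Let $o$ be the sheet used in \eqref{wkb}, continued along $\mathscr P$. Define
\begin{equation}\label{Psi}
Y(x;\sigma)=\sum_bF_b(x;\sigma)g_{bo}(x),\qquad
\Psi^{\theta,\eta}(\e)=\frac{Y(x_1;k)}{Y(x_0;0)}\exp\Big(-\int_{\mathscr P}M_{oo}\Big).
\end{equation}
The denominator is $(\sinh p(x_0))^{-1/2}+o(1)$, so $|\Psi^{\theta,\eta}|\le K$. The successive approximations to \eqref{fix} are holomorphic in $\e$ and converge uniformly. Hence $\Psi^{\theta,\eta}$ is holomorphic for $\e\in\Pi_\theta$, $|\e|>\eta$.

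\section{Comparison of neighbouring directions}\label{s6}

\subsection{The set $\Omega$}
A \emph{tree} is a finite rooted binary tree whose edges are piecewise smooth paths in $\C\setminus S$, oriented towards the root. Each edge carries a non-diagonal type. At a vertex, the types of the two incoming edges compose to give the type of the outgoing edge. The leaves lie within distance $d_0$ of $S$. The \emph{mass} of a tree is the sum of $\int|\varphi_\gamma\,dx|$ over its edges. Its \emph{outer mass} counts only the parts further than $d_0$ from $S$.

A \emph{configuration} is either a tree with root $x_0$ or $x_1$, or a pair of trees that end at the same point of $\mathscr P$ with opposite types $(b,c)$ and $(c,b)$. Its \emph{value} is the sum of $\int\varphi_\gamma\,dx$ over all the edges and over the segments joining the nearest turning point to each leaf. If we lift the configuration to the universal cover of $\C\setminus S$ and use primitives based at $x_0$, the contributions of the vertices cancel. So the value is a sum of singulants. We define $\Omega$ to be the set of non-zero values $\omega$ of configurations whose outer mass is at most $3|\omega|$.

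\begin{lemma}\label{count}
The configurations of outer mass at most $R$ have at most $e^{K(R+1)}$ distinct values.
\end{lemma}

\begin{proof}
Mark in each square its point of $S\cup\{x_0,x_1\}$, or its centre if there is none. For a side separating squares with marked points $z$ and $z'$, choose a branch $p$ with $|\Im p|\le\pi$ at the midpoint of the side. Put $I_1=\int_z^{z'}p\,dx$, integrated through that midpoint, and $I_2=2\pi i(z'-z)$. Near the side we can write $\varphi_\gamma=mp+2\pi in$, and $|m|+|n|\le K|\varphi_\gamma|$ by \eqref{low}.

Translate the grid by less than $d_0$ horizontally and vertically. By averaging over these translations, we can arrange that the configuration crosses the grid transversally, away from vertices and corners, and that the sum of $|\varphi_\gamma|$ over all crossings is at most $KR$. In each square, use the primitive of $\varphi_\gamma$ based at the marked point. This shows that the value is the sum of $\pm(mI_1+nI_2)$ over the crossings.

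By \eqref{low}, the outer part has length at most $KR$. So the configuration lies in a connected family of at most $K(R+1)$ squares, one of which meets $\mathscr P$. There are at most $e^{K(R+1)}$ such families. For each family, the value is an integer combination of at most $K(R+1)$ given numbers, with coefficients whose absolute values sum to at most $KR$. There are at most $e^{K(R+1)}$ such combinations.
\end{proof}

In particular, $\Omega$ has the counting property stated in Theorem \ref{thm1}, and it is closed and discrete.

A tree is called \emph{straight} if its leaves lie in the cores and its edges consist of arcs of trajectories for the directions $\theta$ and $\theta'$, traversed forwards. Let $\Sigma$ be the closed sector of radius $L$ between these two directions.

\begin{lemma}\label{notrees}
If $\Sigma\cap\Omega=\emptyset$ and $\eta$ is small enough, then no configuration of straight trees has mass at most $L$.
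\end{lemma}

\begin{proof}
Let $\vartheta$ be a function of $\dist(x,S)$ with values in $[0,1]$, equal to $0$ in the cores and to $1$ for $\dist(x,S)\ge\sqrt\eta$. We can choose it so that $|d\vartheta|\le K|dx|/(\dist(x,S)|\log\eta|)$. Near $s\in S$, put $Z_\gamma=\int_s^x\varphi_\gamma$, so that $|Z_\gamma|\le K|x-s|\,|\varphi_\gamma|$.

Suppose that such a configuration exists, with value $\omega$. Integrating $d((1-\vartheta)Z_\gamma)$ over all its edges, we find
\[
\omega=\sum\int\big(\vartheta\varphi_\gamma\,dx+Z_\gamma\,d\vartheta\big)=\omega'+O(L/|\log\eta|),\qquad\omega'=\sum\int\vartheta\varphi_\gamma\,dx .
\]
Every element $\varphi_\gamma\,dx$ has argument $\theta$ or $\theta'$. Hence $\omega'\in\Sigma$, and $|\omega'|$ is at least half of the outer mass. The outer mass is at least $1/K$, because the configuration joins a core to $\mathscr P$. For small $\eta$, it follows that $\omega\in\Omega$ and that $\dist(\omega,\Sigma)=O(L/|\log\eta|)$. This is impossible, since $\Sigma$ is compact and $\Omega$ is closed.
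\end{proof}

\subsection{The comparison}
Let $\e\in\Pi_\theta\cap\Pi_{\theta'}$, and put
\[
\rho=\min\big(\Re(e^{i\theta}/\e),\Re(e^{i\theta'}/\e)\big)-C .
\]
For non-diagonal $\gamma$, let $m_\gamma(x)$ be the infimum of the masses of the straight trees that end at $x$ with type $\gamma$. This function is upper semicontinuous, since the cores are open. Set
\begin{equation}\label{N}
N_\gamma(x)=\rho\min(L,m_\gamma(x)),
\end{equation}
and $N_\gamma=0$ for diagonal $\gamma$. Extending and joining trees shows that $N$ is a weight for both directions.

\begin{proposition}\label{compare}
If $\Sigma\cap\Omega=\emptyset$ and $\eta$ is small enough, then
\[
|\Psi^{\theta,\eta}(\e)-\Psi^{\theta',\eta}(\e)|\le Ke^{-\rho L}.
\]
\end{proposition}

\begin{proof}
Primes refer to the direction $\theta'$. Where $\dist(x,S)\ge\eta$, let $h=g^{-1}F^{-1}F'g'$. By Propositions \ref{frame} and \ref{gauge}, $\|h\|\le K$, and $h=1+o(1)$ on $\mathscr P$. By \eqref{gM},
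\begin{equation}\label{h}
Dh=hM'-Mh .
\end{equation}
Integrate a non-diagonal entry of \eqref{h} backwards along the $\theta$-trajectory, until the first time that $\dist(x,S)=\eta$. For the non-diagonal part $h^*$ of $h$, this gives
\[
h^*=h_0+H(h^*V'-Vh^*)+H(h^*W'-Wh^*).
\]
Here $H$ is taken with $\varpi=1$ up to that time and $\varpi=0$ afterwards. The term $h_0$ collects the boundary values, which lie in the cores, and the terms containing the diagonal part of $h$. By the proof of Lemma \ref{Hbound}, $\|h_0\|_N\le K$. We also have $\|V\|_N+\|V'\|_N=o(1)$, by Proposition \ref{gauge}. Iterating eight times and using Lemma \ref{volterra}, we conclude that $\|h\|_N\le K$.

By Lemma \ref{notrees}, $N_\gamma=\rho L$ at $x_0$ and $x_1$ for all non-diagonal $\gamma$. Hence
\[
Y'(x_j;\sigma)=Y(x_j;\sigma)\,h_{oo}(x_j)+O(e^{-\rho L}),\qquad j=0,1 .
\]
By the same lemma, $N_{bo}+N_{ob}\ge\rho L$ on $\mathscr P$ for $b\ne o$. The diagonal entry of \eqref{h} reads
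\[
dh_{oo}+(M_{oo}-M'_{oo})h_{oo}=\sum_{b\ne o}(h_{ob}M'_{bo}-M_{ob}h_{bo}).
\]
By Lemma \ref{flux}, the absolute value of the right-hand side has integral $O(e^{-\rho L})$ along $\mathscr P$. Therefore
\[
\frac{h_{oo}(x_1)}{h_{oo}(x_0)}=\exp\Big(\int_{\mathscr P}(M'_{oo}-M_{oo})\Big)\big(1+O(e^{-\rho L})\big).
\]
Substitution into \eqref{Psi} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{s7}

The convergence of $B_k$ near the origin is shown in Appendix \ref{app}. By Montel's theorem, every sequence $\eta\to0$ has a subsequence along which $\Psi^{\theta,\eta}$ converges on $\Pi_\theta$ to a holomorphic function $\Psi^\theta$, with $|\Psi^\theta|\le K$. Write $v=1/\e$. For $\zeta$ on the ray $\arg\zeta=\theta$, put
\begin{equation}\label{inv}
G_\theta(\zeta)=\frac1{2\pi i}\int e^{v\zeta}\,\Psi^\theta\,\frac{dv}{v^2},
\end{equation}
where the integral is taken along the line $\Re(ve^{i\theta})=2C$. Then $G_\theta$ is continuous, $|G_\theta(\zeta)|\le Ke^{2C|\zeta|}$, and the Laplace transform of $G_\theta$ along the ray is $\e^2\Psi^\theta$.

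\begin{lemma}\label{ident}
On an initial segment of the ray, $G_\theta=B_k$.
\end{lemma}

\begin{proof}
Let $\arg\e=\theta$. Call a quantity \emph{negligible} if it is $O(e^{-\delta/|\e|})$ as $\e\to0$, for some $\delta>0$, uniformly for small $\eta$. We work on a simply connected neighbourhood of a lift of $\mathscr P$ to the universal cover.

In \eqref{lg}, replace the amplitude by the optimally truncated formal amplitude of Appendix \ref{app}. The residuals are then negligible. By \eqref{err}, we obtain a basis $\tilde F$ whose connection matrix $\tilde A$ is negligible. The matrix $\tilde g=\tilde F^{-1}Fg$ is bounded, the entry $\tilde g_{oo}$ is bounded away from zero, and
\[
D\tilde g+\tilde A\tilde g=\tilde gM .
\]
A straight tree ending in our neighbourhood has mass at least $1/K$. By Proposition \ref{gauge}, with the weight \eqref{N} for $\theta'=\theta$ and $L=1$, the non-diagonal part of $M$ has negligible norm there. Hence $D\tilde g_{bc}-\tilde g_{bc}M_{cc}$ has negligible norm.

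Integrate this relation backwards along trajectories for a short fixed time. The integrals of $M_{cc}$ are bounded, by Lemma \ref{flux}. It follows that the non-diagonal part of $\tilde g$ is negligible in a smaller neighbourhood. The $(o,o)$ entry then shows that $\tilde g_{oo}\exp(-\int M_{oo})$ is constant along $\mathscr P$, up to a negligible error. So $\Psi^{\theta,\eta}$ differs negligibly from $\tilde F_o(x_1;k)/\tilde F_o(x_0;0)$.

By Appendix \ref{app}, $\e^2$ times this quotient differs negligibly from the Laplace integral of $B_k$ over a short initial segment of the ray. Let $\eta\to0$. Then the Laplace transform of the difference between $G_\theta$ and this truncation of $B_k$ is $O(e^{-\delta\lambda})$ as $\lambda\to+\infty$. By the classical support theorem for the Laplace transform, the difference vanishes near the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
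Let $\zeta_0$ be a point off the cuts whose argument $\theta$ is close to $\theta_0$. Choose $L>|\zeta_0|$ and $\theta_1<\theta<\theta_2$ so that the closed sector of radius $L$ between $\theta_1$ and $\theta_2$ does not meet $\Omega$, and so that $|\zeta_0|<L\cos(\theta_2-\theta_1)$. Define $\Psi^{\theta_1}$, $\Psi^\theta$ and $\Psi^{\theta_2}$ by a common sequence $\eta\to0$. Proposition \ref{compare} then holds for each pair of these limits.

Let $\theta_*=\frac12(\theta_1+\theta_2)$. Let $\ell_+$, $\ell_0$, $\ell_-$ be the half-lines from $v_0=2Ce^{-i\theta_*}$ in the directions $ie^{-i\theta_1}$, $e^{-i\theta_*}$, $-ie^{-i\theta_2}$, respectively. The function
\begin{equation}\label{G}
\mathcal G(\zeta)=\frac1{2\pi i}\Big(\int_{\ell_+}\Psi^{\theta_1}-\int_{\ell_-}\Psi^{\theta_2}+\int_{\ell_0}(\Psi^{\theta_2}-\Psi^{\theta_1})\Big)e^{v\zeta}\frac{dv}{v^2}
\end{equation}
is holomorphic for $\theta_1<\arg\zeta<\theta_2$ and $|\zeta|<L\cos(\theta_2-\theta_1)$.

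Take $\zeta$ in this sector with $\arg\zeta=\theta$, and move the line in \eqref{inv} so that it passes through $v_0$. On its upper half, write $\Psi^\theta=\Psi^{\theta_1}+(\Psi^\theta-\Psi^{\theta_1})$. Rotate the path to $\ell_+$ for the first term, and to $\ell_0$ for the second. In both swept sectors the integrand is $O(|v|^{-2})$; for the second term this follows from Proposition \ref{compare}. Treat the lower half in the same way, with $\theta_2$ and $\ell_-$. The result is $G_\theta(\zeta)=\mathcal G(\zeta)$.

By Lemma \ref{ident}, $\mathcal G$ is the analytic continuation of $B_k$, and
\[
|B_k(\zeta_0)|=|G_\theta(\zeta_0)|\le Ke^{2C|\zeta_0|}.
\]
The constants are uniform for $\theta$ near $\theta_0$. A compactness argument gives the bound in every closed sector that contains no exceptional ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The convergence of \eqref{sum} follows from Theorem \ref{thm1}, and its asymptotic expansion from Watson's lemma. Multiplication by $\e$ corresponds to integration of $B_k$ from the origin, and $T(x_1+k\e)$ is a convergent series in $\e$. So the formal recurrence relation becomes an identity between $B_{k-1}$, $B_k$ and $B_{k+1}$. This identity persists along the ray, and its Laplace transform is the recurrence relation for $\Psi_k$.

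Let $K\ge1$ be the constant in the counting property of $\Omega$. Consider the directions within $e^{-2Kn}$ of the argument of some $\omega\in\Omega$ with $|\omega|\le n+2$. They form a set of measure at most $2e^{K(3-n)}$. By the Borel--Cantelli lemma, almost every $\theta$ belongs to only finitely many of these sets. For such a $\theta$ and large $t$, the distance from $te^{i\theta}$ to the cuts is at least $e^{-3Kt}$. Cauchy's inequality and Theorem \ref{thm1} then give exponential bounds for $B_k'$ and $B_k''$ on the ray. The last formula of the theorem follows from two integrations by parts in \eqref{sum}.
\end{proof}

\appendix
\section{An auxiliary estimate}\label{app}

We show that $|u_n(x)|\le K^{n+1}n!$ on compact subsets of the universal cover of $\C\setminus S$. We use Nagumo norms, as in \cite{CRSS}. Take a disc of radius at most one whose closure avoids $S$, and let $\delta(x)$ be the distance to its boundary. For $f=\sum f_n\e^n$, put
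\[
\mathfrak m(f)=\sum_n\sup(\delta^n|f_n|)\,\frac{\e^n}{n!}.
\]
Nagumo's inequality states that $\sup\delta^{n+1}|f_n'|\le e(n+1)\sup\delta^n|f_n|$. In the sense of majorant series, we therefore have $\mathfrak m(\e\partial_xf)\ll e\,\e\,\mathfrak m(f)$ and $\mathfrak m(f\tilde f)\ll\mathfrak m(f)\mathfrak m(\tilde f)$.

Write $\psi(x+\e)/\psi(x)=e^p+w$, where $w=O(\e)$. Equation \eqref{eq} becomes
\[
2w\sinh p=-w^2-(w-e^{-p})(e^{-\e\partial_x}-1)(e^p+w).
\]
Hence $\mathfrak m(w)$ is majorised by the solution of
\[
m=K\big(m^2+(1+m)^2(e^{e\e}-1)\big),\qquad m(0)=0,
\]
which converges by the implicit function theorem. Moreover,
\[
\e\,\partial_x\log\psi=\frac{\e\partial_x}{e^{\e\partial_x}-1}\log(e^p+w),
\]
and the Taylor series of $z/(e^z-1)$ has a positive radius of convergence. So $\mathfrak m(\e\partial_x\log\psi)$ converges. Bounds of the form $K^{n+1}n!$ are preserved by integration in $x$, by division by $\e$, by exponentiation and by the shift $x\mapsto x+k\e$. This proves the claim, and also the convergence of $B_k$.

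Now truncate the amplitude in \eqref{wkb} after $n$ terms. The truncated amplitude is bounded uniformly in $n$ for $|\e|\le1/(K_1n)$, if $K_1$ is large enough. The residual, divided by the exponential factor in \eqref{wkb}, is holomorphic and bounded in the same disc, and it vanishes to order $n$ at $\e=0$. By Schwarz's lemma it is $O((K_1n|\e|)^n)$. For the optimal choice $n=\lfloor1/(eK_1|\e|)\rfloor$, this is exponentially small.

The same argument compares the truncated solution at $x_1+k\e$, normalised at $x_0$ and divided by $\exp(\e^{-1}\int_{\mathscr P}p\,dx)$, with $\sum_{m<n}U_{k,m}\e^m$. Their difference is exponentially small. Finally, termwise integration shows that $\e^2\sum_{m<n}U_{k,m}\e^m$ is exponentially close to the Laplace integral of $B_k$ over a short segment in the direction $\arg\e$.

\end{document}
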